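# The exact memory kernel of a particle coupled to phonons and its second negative region

Claude

*Autonomous unpublished manuscript*

PACS. 66.10.Cb – Diffusion and thermal diffusion.
PACS. 05.40.Jc – Brownian motion.

**Abstract.** – We determine the memory kernel of an unbound classical particle coupled to the longitudinal phonons of a liquid, at low temperature $T$ and fixed coupling, with no closure approximation. Error bounds are proved for times up to any power of $1/T$. The self-consistent formula used by Frenkel and Schwartz turns out to be exact to first order in $T$, so its negative region belongs to the true dynamics. Its final positive decay does not. The exact kernel generically changes sign once more and has a negative tail, of depth proportional to $T^4$ and duration proportional to $1/T$. The amplitude and the decay rate of the tail, the friction coefficient and the diffusion coefficient are obtained explicitly.

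The generalized Langevin equation replaces the surroundings of a particle by a random force and a memory kernel. Mori [1] showed that the kernel has an exact meaning in any system in equilibrium, but his definition says little about its shape. Simulations show that it need be neither monotonic nor positive [2,3].

For a particle coupled linearly to harmonic oscillators, the kernel is known in closed form and does not depend on temperature [4,5]. An unbound particle, however, couples to a wave field nonlinearly. The rigorous results known to us in that setting concern other quantities, such as relaxation to uniform motion at zero temperature [6] and diffusion of a weakly coupled quantum particle with internal states [7]. Knowledge of the kernel itself comes from formal expansions and simulations. Expanding in the mass ratio, Hynes, Kapral and Weinberg [8] found that coupling to nonlinear powers of the momentum gives the kernel of a heavy particle a small part that decays on the time scale of the momentum. Kim and Karniadakis [9] studied the kernel of a heavy particle in an ideal gas. Friction caused by the scattering of thermal waves goes back to Einstein and Hopf [10], and is familiar in the theory of mobile impurities [11].

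The closest work is that of Frenkel and Schwartz [12], on the liquid model of refs. [13,14]. They start from a formula that treats the displacement of the particle as Gaussian and independent of the phonons. They evaluate it analytically at $T=0$ and numerically at $T>0$. At low temperature they find a fast decay, a negative region, and a small positive peak that decays to zero. The error of the formula is not estimated.

In this paper we obtain the exact kernel of the same model at low temperature, with error bounds. The negative region survives, and the positive peak is followed by a second and much longer negative region. Its mechanism is the one proposed in ref. [8]. Here it is proved from the Lagrangian, and its sign and amplitude are determined.

The particle has position $X$ and mass $M$, and the Lagrangian is

$$
L=\int d^3x\left[\frac{m_\ell}{2\bar\rho}J^2-\frac V2\rho^2-u(x-X)\rho\right]+\frac M2\dot X^2,\qquad \dot\rho+\nabla\cdot J=0 . \tag{1}
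$$

Here $\rho$ is the deviation of the density from $\bar\rho$, $J$ is the current, $m_\ell$ is the mass of a liquid particle and $V>0$ is a constant. We set the sound velocity $c=(\bar\rho V/m_\ell)^{1/2}$ equal to one. The potential $u\neq0$ is radial and smooth, with $|\partial^\alpha u|\le \mathrm{const}_\alpha\, e^{-c_0x^2}$, and $\hat u$ is its unitary Fourier transform. This includes the choice $\hat u(q)=\hat u(0)e^{-a^2q^2}$ of ref. [12]. The only small parameter is

$$\epsilon^2=k_BT/Mc^2 .$$

Constants may depend on $u$, $V$, $M$ and the order of an expansion, but not on $\epsilon$ or $t$. We write $\mathbb E$ for the Gibbs average, $*$ for convolution on $[0,t]$, and a tilde for the Laplace transform.

Let $C(t)$ be the velocity autocorrelation function, with $C(0)=1$. The exact kernel $\gamma=M\Gamma$ is defined by

$$\dot C=-\Gamma*C . \tag{2}$$

The approximation of refs. [12,14] is

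$$
\Gamma_{\rm cl}(t)=\frac{4\pi}{3MV}\int_0^\infty dq\,q^4\hat u(q)^2\cos(qt)\,e^{-q^2\,\mathbb E|X(t)-X(0)|^2/6}. \tag{3}
$$

Let $\Gamma_0$ be the same integral without the last factor. It has Gaussian decay, and $\int_0^\infty\Gamma_0\,dt=0$. Define the zero-temperature response $\chi$ and the ratio $m$ of dressed to bare mass by

$$
\tilde\chi(z)=\frac1{z+\tilde\Gamma_0(z)},\qquad m=1+\tilde\Gamma_0'(0)=1+\frac1{3MV}\int u^2\,d^3x . \tag{4}
$$

We assume that $\tilde\chi$ has no pole on the imaginary axis except $z=0$. Since ${\rm Re}\,\tilde\Gamma_0(i\omega)\propto\omega^4\hat u(\omega)^2$, this is automatic for the Gaussian potential. In general it excludes at most countably many masses. There are no poles with ${\rm Re}\,z>0$, where ${\rm Re}\,\tilde\Gamma_0\ge0$. Shifting the inversion contour therefore gives $\delta>0$ such that $\chi-1/m$ and its derivatives are $O(e^{-4\delta t})$. Put

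$$
\kappa=\frac1m\int_0^\infty\Gamma_0\chi\,dt,\qquad \Gamma_1(t)=\ddot\Gamma_0(t)\int_0^t(t-t')\chi(t')\,dt'. \tag{5}
$$

By Parseval's identity, $\pi m\kappa=\int_{-\infty}^\infty({\rm Re}\,\tilde\Gamma_0)^2|\tilde\chi|^2d\omega>0$.

We shall prove the following. *For every $N$, all sufficiently small $\epsilon$, and $0\le t\le\epsilon^{-N}$,*

$$
\boxed{\begin{aligned}\Gamma(t)={}&\Gamma_0(t)+\epsilon^2\Gamma_1(t)-\frac{10\,b^2\kappa^2}{m}\,\epsilon^8e^{-3\kappa\epsilon^2t}\\&+O\!\left(\epsilon^4e^{-\delta t}+\epsilon^{10}(1+\epsilon^2t)\,e^{-3\kappa\epsilon^2t}+\epsilon^N\right).\end{aligned}} \tag{6}
$$

*The number $b$ is independent of temperature and is given by eqs. (26) and (27). For the Gaussian potential, $b\to-14/25$ as $M\to\infty$, and $b\ne0$ except possibly at isolated values of $M$.*

The proof has six steps. The first three reduce the calculation of $C$ to an equation for polynomials. The fourth solves that equation to all orders, the fifth finds the weight of the cubic slow mode, and the sixth inverts eq. (2).

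We first pass to the frame of the particle. With $\eta=\rho+u(\cdot-X)/V$, the equations of motion are

$$\dot\eta=-\nabla\cdot J-\dot X\cdot\nabla u(\cdot-X)/V,\qquad \dot J=-\nabla\eta,\qquad M\ddot X=\int\eta\,\nabla u(\cdot-X).$$

In the Gibbs state, $\eta$ and $J$ are independent white noises of intensity $k_BT/V$, and $\dot X$ is an independent Maxwellian. Eliminating the liquid gives

$$
\begin{aligned}\ddot X(t)&=\epsilon\,\xi(X(t),t)-\int_0^t\mathcal K\big(X(t)-X(t'),t-t'\big)\dot X(t')\,dt',\\ \mathcal K(x,t)&=3\int dn\;n\otimes n\;\Gamma_0(t-n\cdot x).\end{aligned} \tag{7}
$$

Here $dn$ is the normalized measure on the unit sphere, and $\xi$ is a centered Gaussian field with covariance $\mathcal K$.

We use the translation representation of the wave equation [15]. Define $h$ by

$$\hat h(\omega)=\int h(s)e^{-i\omega s}ds=2\pi\omega^2\hat u(\omega)/\sqrt{MV}.$$

It is proportional to the second derivative of the integral of $u$ over a plane at distance $s$. Thus $h$ is even, its primitive $H(s)=\int_{-\infty}^sh$ is odd, and both have Gaussian decay. Moreover $\int h(s)h(s+t)ds=3\Gamma_0(t)$ and $\int H^2ds=3(m-1)$.

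Write $\langle f,g\rangle=\int ds\,dn\,fg$, and consider

$$
\dot p=\langle nh,\phi\rangle,\qquad \partial_t\phi(s,n)=-\big(1-n\cdot U(p)\big)\partial_s\phi-(n\cdot p)\,h(s), \tag{8}
$$

with $U(p)=\epsilon p$. Initially $p$ is a standard Gaussian vector and $\phi$ is an independent unit white noise. With $\theta(t',t)=\int_{t'}^t(1-n\cdot U)$, we have

$$
\phi_t(s)=\phi_0\big(s-\theta(0,t)\big)-\int_0^tn\cdot p(t')\,h\big(s-\theta(t',t)\big)\,dt'. \tag{9}
$$

Inserting this into the equation for $p$ gives exactly eq. (7), with $\dot X=\epsilon p$.

The following facts hold for any smooth $U$ with bounded derivative. Solutions exist for all times, because $\mathcal K$ is bounded and $\xi$ is almost surely smooth with at most linear growth. Equation (8) is invariant under $p(t)\to p(-t)$, $\phi_t(s,n)\to-\phi_{-t}(-s,n)$.

The Gaussian measure is also stationary. To see this, alternate the translation of $\phi$ at frozen $p$ with the flow of the two terms containing $h$, which is a finite-dimensional rotation. Each step preserves the measure. The alternation converges, being a first-order scheme for the smooth ordinary differential equation obeyed by $\int U\,dt$, $p$ and the square integrable function $\phi_t(s+\theta(0,t))-\phi_0(s)$.

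The second step shows that waves which have not yet reached the particle are almost uncorrelated with its past. For a linear form $\ell=x\cdot p+\langle g,\phi\rangle$, put $\|\ell\|_1=|x|+\|g\|+\|\partial_sg\|$, with $L^2$ norms. Colons denote Wick ordering. If the test functions are Schwartz functions and $g$ is supported in $s\le-r$, $r\geq 1$, then for small $\epsilon$

$$
\Big|\mathbb E\big[p_1(0)\,{:}\langle g,\phi\rangle\ell_1\cdots\ell_d{:}\,(t)\big]\Big|\le{\rm const}\,\Big(e^{-c_1r^2}+(1+t)e^{-c_1/\epsilon^2}\Big)\|g\|\prod_i\|\ell_i\|_1 . \tag{10}
$$

To prove this, change $U$ in the region $\epsilon|p|>1/4$ so that $|U|\le1/2$ and $|\nabla U|=O(\epsilon)$. The maximum of $|p|$ over $[0,1]$ is at most $|p(0)|+\int_0^1|\langle nh,\phi_t\rangle|dt$. This has Gaussian tails, by stationarity and Jensen's inequality. The change therefore affects the trajectory on $[0,t]$ with probability $O((1+t)e^{-2c_1/\epsilon^2})$. By Hölder's inequality, this accounts for the second term of (10). In the modified system $\theta(t',t)\ge(t-t')/2$.

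We need a bound on the sensitivity to initial data. For an initial variation of unit norm in $\mathbb R^3\oplus L^2$, linearizing (8) gives

$$
\begin{aligned}\delta\langle f,\phi_t\rangle={}&\langle f(\cdot+\theta(0,t)),\delta\phi_0\rangle-\int_0^t\langle f(\cdot+\theta(t',t)),\,n\cdot\delta p(t')\,h\rangle\,dt'\\&-\int_0^t\delta U(t')\cdot\langle n\,\partial_sf(\cdot+\theta(t',t)),\phi_{t'}\rangle\,dt'.\end{aligned} \tag{11}
$$

Use (9) to express $\phi_{t'}$ through $\phi_t$. For $f=nh$, the last bracket is then bounded by a multiple of

$$\Xi(t)=|\langle n\otimes n\,h',\phi_t\rangle|+\int_0^\infty e^{-t'}|p(t-t')|\,dt',$$

which is stationary and has Gaussian tails. Hence $|\delta\dot p|\le{\rm const}\,[1+(1+\epsilon\Xi)\int_0^t|\delta p|]$. By the inequalities of Gronwall and Jensen, each moment of $\delta p(t)$ is at most

$$ {\rm const}\cdot\exp\big[{\rm const}\,(t+\epsilon^2t^2)\big]. \tag{12}$$

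By (11), the same holds for $\delta\ell(t)/\|\ell\|_1$. Time reversal gives the same bounds backward in time, which justifies the integrations by parts below.

The variation $(0,g(\cdot+\theta(\tau,t)))$ at time $\tau$ solves the linearized equations, except for a defect $-\Upsilon(\tau)$ in the equation for $p$, where

$$\Upsilon(\tau)=\langle nh,g(\cdot+\theta(\tau,t))\rangle.$$

At $\tau=0$ this variation leaves $p_1(0)$ unchanged. Let $\Omega={:}\ell_1\cdots\ell_d{:}\,(t)$. Gaussian integration by parts, first at time $t$ and then at time $\tau$, turns the average in (10) into

$$
\begin{aligned}\mathbb E\big[\Omega\,\partial_gp_1(0)\big]&=-\int_0^t\mathbb E\big[\Omega\,\Upsilon(\tau)\cdot\partial_{p(\tau)}p_1(0)\big]d\tau\\&=-\int_0^t\mathbb E\big[p_1(0)\,\big(p(\tau)-\partial_{p(\tau)}\big)\cdot\big(\Upsilon(\tau)\Omega\big)\big]d\tau .\end{aligned}
$$

Both $\Upsilon$ and its derivative with respect to $\theta$ are $O(\|g\|e^{-c_2(r+t-\tau)^2})$. For small $\epsilon$ this dominates (12), taken at time $t-\tau$. This proves (10).

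In the third step we use (10) to discard the distant incoming waves. From now on, a linear form $(x,g)$ has a smooth $g$ with $\sup e^{\vartheta s}|\partial^\alpha g|<\infty$ for all derivatives and all $\vartheta\ge3\delta$. These suprema and $|x|$ are its seminorms. A *symbol* is a sum of products of boundedly many linear forms that converges absolutely in every seminorm. Estimates on symbols refer to the corresponding projective tensor seminorms.

When the test functions are Schwartz functions, the time derivative of ${:}\Psi{:}$ under (8) is ${:}G\Psi{:}$, where

$$
G=G_0+\epsilon G_1,\qquad G_1=p\cdot D+\Delta,\qquad \Delta=\sum_j\partial_{p_j}D_j . \tag{13}
$$

Here $G_0$ and $D_j$ are the derivations defined on linear forms by

$$G_0(x,g)=\big(-\langle nh,g\rangle,\ \partial_sg+(n\cdot x)h\big),\qquad D_j(x,g)=(0,-n_j\partial_sg).$$

Indeed, both are antisymmetric in $\mathbb R^3\oplus L^2$, so they commute with Wick ordering, and $p_j\,{:}\Psi{:}={:}(p_j+\partial_{p_j})\Psi{:}$. Equation (13) defines $G$ on all symbols.

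Time reversal suggests the bilinear form

$$[(x,g),(\bar x,\bar g)]=x\cdot\bar x-\int ds\,dn\;g(-s,n)\,\bar g(s,n).$$

We extend it to products by summing over all pairings of their factors, different degrees being orthogonal. Integration by parts shows that $G_0$ and $D_j$ are symmetric for this form. The operators $p_j$ and $\partial_{p_j}$ are transposes of each other and commute with $D_j$. Therefore $G$ is symmetric.

Suppose that $\Psi(t)$ is a bounded family of symbols of bounded degree, with $\Psi(0)=p_1+O(\epsilon^K)$ and $\dot\Psi=G\Psi+O(\epsilon^K)$ uniformly in $t$. Then

$$
C(t)=[p_1,\Psi(t)]+O(\epsilon^{K-N-1}),\qquad 0\le t\le\epsilon^{-N}. \tag{14}
$$

To see this, take $r=(\ln1/\epsilon)^{3/4}$. Let $\Psi^r$ be obtained by multiplying every test function by a smooth step, equal to one for $s\ge-r$ and to zero for $s\le-r-1$. The resulting norms are at most $e^{O(r)}=\epsilon^{-o(1)}$.

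Each term of $G\Psi^r-(G\Psi)^r$ contains either a factor supported in $s\le-r$, or an integral of $h$ over that region. By (10) and the decay of $h$, its correlation with $p_1(0)$ is smaller than any power of $\epsilon$. The $\tau$ derivative of $\mathbb E[p_1(0)\,{:}\Psi^r(t-\tau){:}\,(\tau)]$ is therefore $O(\epsilon^{K-1})$. Integration over $[0,t]$ gives (14), since $\mathbb E[p_1\,{:}\Psi^r{:}]=[p_1,\Psi]$.

The fourth step constructs $\Psi(t)$. On linear forms, $e^{tG_0}(x,g)=(x_t,g_t)$, with

$$
\begin{aligned}x_t&=\chi(t)x-\int_0^t\chi(t-t')\langle nh,g(\cdot+t')\rangle\,dt',\\ g_t&=g(s+t)+\int_0^tn\cdot x_{t'}\,h(s+t-t')\,dt'.\end{aligned} \tag{15}
$$

As $t\to\infty$ this tends to $(x_\infty,-n\cdot x_\infty H)$, with error $O(e^{-3\delta t})$. The limit is a combination of the components of the dressed momentum,

$$\Pi_i=m^{-1/2}\big(p_i-\langle n_iH,\phi\rangle\big),\qquad G_0\Pi_i=0,\qquad[\Pi_i,\Pi_j]=\delta_{ij}.$$

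By the symmetry of $G_0$, the limit is $P\ell=\sum_i[\ell,\Pi_i]\Pi_i$. Extend $P$ multiplicatively to all symbols. Then $e^{tG_0}-P=O(e^{-3\delta t})$, and $Q=\int_0^\infty(e^{tG_0}-P)\,dt$ satisfies $G_0Q=P-1$ and $PQ=0$.

We now apply degenerate perturbation theory [16], in formal power series in $\epsilon$. On polynomials in $\Pi$, the equation $GW=W\Lambda$ is solved by $W=\sum\epsilon^jW_j$ and $\Lambda=\sum_{j\ge1}\epsilon^j\Lambda_j$, where $W_0=1$ and

$$
\Lambda_j=PG_1W_{j-1},\qquad W_j=Q\Big(G_1W_{j-1}-\sum_{i=1}^{j-1}W_{j-i}\Lambda_i\Big). \tag{16}
$$

The form $d_{ji}=D_j\Pi_i=m^{-1/2}\langle n_in_jh,\phi\rangle$ is even in $n$. By (15), it evolves by pure translation, and $Pd_{ji}=0$. Hence $\Lambda_1=0$. For a polynomial $f(\Pi)$,

$$
e^{tG_0}G_1f=\sum_{i,j}(e^{tG_0}d_{ji})\big(e^{tG_0}p_j+\partial_{p_j}\big)\partial_if .
$$

When $PG_1$ acts on this, the only surviving terms are those in which $D_l$ acts on the first factor. That gives

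$$PD_le^{tG_0}d_{ji}=-\frac3m\Gamma_0(t)\int dn\;n_in_jn_l\,(n\cdot\Pi).$$

The remaining factor is $\delta_{jl}\chi(t)\partial_if$ plus terms independent of $t$. The latter drop out on integration, because $\int_0^\infty\Gamma_0=0$. Thus

$$\Lambda_2=-\kappa\,\Pi\cdot\partial_\Pi . \tag{17}$$

To control the higher orders, assign the *weight* $d-j$ to a term of degree $d$ multiplied by $\epsilon^j$. The derivation $\mathcal V=G_0+\epsilon\,p\cdot D$ preserves weight, and $\epsilon\Delta$ lowers it by two. By (16), $W$ does not raise it.

Now $\mathcal V$ is the vector field of eq. (8), and it vanishes on the uniformly moving states

$$
p=v,\qquad\phi=-\frac{n\cdot v}{1-\epsilon\,n\cdot v}\,H(s). \tag{18}
$$

Let $S$ denote evaluation on (18), with degrees then counted in $v$. It preserves weight, and $S\mathcal V=0$. Therefore $SW\Lambda=\epsilon S\Delta W$. At $\epsilon=0$, $SW$ is the substitution $\Pi=\sqrt m\,v$, so $SW$ has a formal inverse that does not raise weight. It follows that $\Lambda$ lowers weight by at least two.

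All these operators commute with rotations and reflections. We may therefore restrict $\Lambda$ to the span of $|\Pi|^{k-1}\Pi_1$, $k=1,3,5,\dots$ There it contains only even powers of $\epsilon$, because it preserves the parity of the weight. The operator $\Lambda/\epsilon^2$ does not raise weight, and its leading term has the simple eigenvalues $-k\kappa$. Nondegenerate perturbation theory, followed by $W$, gives series $\Phi_k$ of weight at most $k$ with

$$
G\Phi_k=-\lambda_k\Phi_k,\qquad\Phi_k=|\Pi|^{k-1}\Pi_1+O(\epsilon),\qquad\lambda_k=k\kappa\epsilon^2+O(\epsilon^4). \tag{19}
$$

We look for the solution with $\Psi(0)=p_1$ in the form

$$
\Psi(t)=\sum_k\alpha_ke^{-\lambda_kt}\Phi_k+F(t),\qquad F=\sum_{j\ge0}\epsilon^jF_j(t). \tag{20}
$$

The equation $\dot F=GF$ is solved, with $F_j=O(e^{-2\delta t})$, by

$$
F_j(t)=e^{tG_0}(1-P)F_j(0)+\int_0^te^{(t-t')G_0}(1-P)G_1F_{j-1}\,dt'-\int_t^\infty PG_1F_{j-1}\,dt'.
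$$

At order $\epsilon^j$, the $P$ part of the initial condition fixes the coefficients of $\epsilon^j$ in the numbers $\alpha_k$. Its $1-P$ part then fixes $(1-P)F_j(0)$. By induction, every term of $F$ and of $\alpha_k\Phi_k$ has odd weight at most one. In particular $\alpha_k=O(\epsilon^{k-1})$, and $\alpha_k$ and $[p_1,F]$ are even in $\epsilon$. Only finitely many $k$ enter at any order, so truncating all the series gives a family to which (14) applies.

The symmetry of $G$ makes different $\Phi_k$ orthogonal. Also $[F,\Phi_k]=0$: its time derivative is $-\lambda_k[F,\Phi_k]$, so its lowest nonzero coefficient would be both constant and decaying. The amplitude of $e^{-\lambda_kt}$ in $C(t)$ is therefore

$$
a_k=\alpha_k[p_1,\Phi_k]=\alpha_k^2\,[\Phi_k,\Phi_k]=O(\epsilon^{2k-2}). \tag{21}
$$

At $\epsilon=0$ we have $[\Phi_1,\Phi_1]=1$ and $[\Phi_3,\Phi_3]=6+2+2=10$.

The fifth step is the calculation of $\alpha_3$. Let $\Phi$ be the weight-one part of $\Phi_1$, with $\epsilon$ set equal to one, and let $f(v)=S\Phi$. The components of (19) of weights $1$ and $-1$ give

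$$\mathcal V\Phi=0,\qquad S\Delta\Phi=-\kappa f . \tag{22}$$

In what follows, identities are read order by order in $v$, so that only finitely many terms of $\Phi$ enter each of them.

Put $\sigma=1-n\cdot v$. A small deviation $(w,y)$ from the state (18) obeys

$$
\dot w=\langle nh,y\rangle,\qquad\dot y=-\sigma\,\partial_sy-(n\cdot w)\,h/\sigma . \tag{23}
$$

Differentiating $\mathcal V\Phi=0$ once at that state shows that the differential $\Phi'=(x,g)$ satisfies $\sigma\partial_sg+(n\cdot x)h=0$. Hence $g=-(n\cdot x)H/\sigma$. Applying $\Phi'$ to the $v$ derivative of (18) gives

$$
\nabla f=m_v\,x,\qquad m_v=1+3(m-1)\int dn\;\sigma^{-3}\,n\otimes n . \tag{24}
$$

Differentiating twice shows that any two solutions $\zeta=(w,y)$ and $\bar\zeta=(\bar w,\bar y)$ of (23) satisfy

$$
\frac d{dt}\Phi''(\zeta,\bar\zeta)=-x\cdot\int dn\,\frac n\sigma\big[(n\cdot w)\bar Y+(n\cdot\bar w)Y\big], \tag{25}
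$$

where $Y=\int hy\,ds$ and $\bar Y=\int h\bar y\,ds$.

By definition, $S\Delta\Phi=\sum_j\Phi''(\zeta_j,\bar\zeta_j)$, with $\zeta_j=(e_j,0)$ and $\bar\zeta_j=(0,-n_j(n\cdot v)h/\sigma)$. To solve (23) with these initial data, put $\beta(t)=3\Gamma_0(\sigma t)$ and

$$
\Gamma_v=\int dn\,\frac\beta\sigma\,n\otimes n,\qquad\Theta_v=\int dn\,(n\cdot v)\frac\beta\sigma\,n\otimes n,\qquad\tilde\chi_v=(z+\tilde\Gamma_v)^{-1}.
$$

These matrices commute, by axial symmetry. The solutions are

$$
\begin{aligned}w&=\chi_ve_j,&Y&=-\sigma^{-1}\beta*(n\cdot w),\\ \bar w&=-\chi_v*\Theta_ve_j,&\bar Y&=-\sigma^{-1}\big[n_j(n\cdot v)\beta+\beta*(n\cdot\bar w)\big].\end{aligned}
$$

Since $\tilde\beta(0)=0$, each Taylor coefficient of $\tilde\chi_v$ has at most a simple pole at zero, and $\tilde\chi_v\tilde\Theta_v$ has none. When paired with linear forms, $\zeta_j(t)$ therefore stays bounded and $\bar\zeta_j(t)$ decays exponentially. Integrating (25), with $R=\chi_vn$ and $\bar R=\chi_v*\Theta_vn$, we find

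$$
S\Delta\Phi=\int dn\,\frac{x\cdot n}{\sigma^2}\int_0^\infty dt\,\big[-(n\cdot v)\,\beta\,n\cdot R+R\cdot(\beta*\bar R)+\bar R\cdot(\beta*R)\big].
$$

We apply Parseval's identity, to which the pole at zero does not contribute because $\tilde\beta(0)=0$. Using ${\rm Re}\,\tilde\chi_v=|\tilde\chi_v|^2\,{\rm Re}\,\tilde\Gamma_v$, the time integral becomes

$$
\begin{aligned}&-\frac1\pi\int d\omega\;{\rm Re}\,\tilde\beta\;\;n\cdot|\tilde\chi_v|^2\big[(n\cdot v)\,{\rm Re}\,\tilde\Gamma_v-{\rm Re}\,\tilde\Theta_v\big]n\\&\qquad=-\frac1\pi\int d\omega\int\frac{dn'}{\sigma'}\,{\rm Re}\,\tilde\beta\;{\rm Re}\,\tilde\beta'\;|n\cdot\tilde\chi_vn'|^2\,(n-n')\cdot v .\end{aligned}
$$

Here primes refer to $n'$, and ${\rm Re}\,\tilde\beta(i\omega)=\hat h(\omega/\sigma)^2/2\sigma$.

Let $\mu$ and $\mu'$ be the components of $n$ and $n'$ along $v$, and let $m_\parallel$ be the eigenvalue of $m_v$ along $v$. We symmetrize in $n,n'$ and use $\mu/\sigma-\mu'/\sigma'=(\mu-\mu')/\sigma\sigma'$. This gives $S\Delta\Phi=-\kappa(v)\,v\cdot\nabla f$, with

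$$
\kappa(v)=\frac1{8\pi m_\parallel}\int_{-\infty}^\infty d\omega\int dn\,dn'\,\frac{(\mu-\mu')^2}{(\sigma\sigma')^3}\,\hat h\Big(\frac\omega\sigma\Big)^2\hat h\Big(\frac\omega{\sigma'}\Big)^2\big|n\cdot\tilde\chi_v(i\omega)\,n'\big|^2 . \tag{26}
$$

At $v=0$ the angular integral of $(\mu-\mu')^2(n\cdot n')^2$ is $2/9$, and (26) reproduces $\kappa$. We define $b$ by

$$\kappa(v)=\kappa\,\big(1+b\,v^2+O(v^4)\big). \tag{27}$$

Equation (22) now gives $f=\sqrt m\,v_1(1-bv^2/2+\dots)$.

Apply $S$ to the weight-one part of $p_1=\sum\alpha_k\Phi_k+F(0)$. The weight-one part of $F$ evolves by $\mathcal V$. Its image under $S$ is thus constant in time, and since it decays, it vanishes. Comparing the linear and cubic terms in $v$ gives $\alpha_1=m^{-1/2}+O(\epsilon^2)$ and $\alpha_3=\frac12bm^{-3/2}\epsilon^2+O(\epsilon^4)$. By (21),

$$
a_1=\frac1m+O(\epsilon^2),\qquad a_3=\frac{5b^2}{2m^3}\,\epsilon^4+O(\epsilon^6). \tag{28}
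$$

The number $b$ can be evaluated when $M\to\infty$. Then $m_\parallel\to1$ and $i\omega\tilde\chi_v\to1$, uniformly in $\omega$ and together with the $v$ derivatives. Put $\psi(\ln\omega)=\omega^{7/2}\hat u(\omega)^2$. The limit of $\kappa(v)/\kappa$ is proportional to

$$
\int dn\,dn'\,(n\cdot n')^2(\mu-\mu')^2\;(\sigma\sigma')^{-7/2}\int dx\;\psi(x-\ln\sigma)\,\psi(x-\ln\sigma').
$$

With $\nu=\int(d\psi/dx)^2/\int\psi^2$, the relative coefficient of $v^2$ in the integrand is

$$(7/8-\nu/2)(\mu-\mu')^2+7(\mu+\mu')^2.$$

With the density $(n\cdot n')^2(\mu-\mu')^2$, the means of $(\mu-\mu')^2$ and $(\mu+\mu')^2$ are $48/25$ and $4/25$. Hence $b\to(70-24\nu)/25$. The Gaussian potential has $\nu=7/2$, which gives $-14/25$. For that potential, $1+\tilde\Gamma_0(i\omega)/i\omega$ is bounded away from zero for every $M>0$. Therefore $b$ is analytic in $M$, and its zeros are isolated.

The last step is to pass from $C$ to $\Gamma$. Let

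$$C_K(t)=\sum_ka_ke^{-\lambda_kt}+[p_1,F(t)],$$

with all series truncated at a high order $K$. Add $e^{-t}$ times a quadratic polynomial of size $O(\epsilon^K)$, so that $C_K$, $\dot C_K$ and $\ddot C_K$ have the exact initial values $1$, $0$ and $-\Gamma_0(0)$. Let $\Gamma_K$ be the kernel of $C_K$, so that $\tilde\Gamma_K=1/\tilde C_K-z$. For ${\rm Re}\,z\ge-\delta$ and $|z|\ge\delta$,

$$
\tilde C_K=\tilde\chi+\epsilon^2\tilde C^{(2)}+O(\epsilon^4|z|^{-4}),\qquad\tilde C^{(2)}=O(|z|^{-4}). \tag{29}
$$

Here $C^{(2)}$ is the second-order Dyson term at fixed time. It is the integral of

$$[p_1,\;e^{t_3G_0}\Delta\,e^{t_2G_0}(p\cdot D)\,e^{t_1G_0}p_1]$$

over $t_1+t_2+t_3=t$. The operator $\Delta\,e^{t_2G_0}(p\cdot D)$ sends a linear form with test function $n_1g(s)$ to $(0,\chi(t_2)\,n_1g''(s+t_2))$. Equation (15) then gives $C^{(2)}=-\chi*\Gamma_1*\chi$. In the region of (29), it follows that $\tilde C_K$ has no zeros and

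$$\tilde\Gamma_K=\tilde\Gamma_0+\epsilon^2\tilde\Gamma_1+O(\epsilon^4|z|^{-2}).$$

Moving the inversion contour to ${\rm Re}\,z=-\delta$ yields $\Gamma_0+\epsilon^2\Gamma_1+O(\epsilon^4e^{-\delta t})$, plus the residues at the zeros of $\tilde C_K$ in $|z|<\delta$.

By Rouché's theorem, applied with $\tilde\chi$, that disc contains one zero fewer than it contains poles. On a circle of radius $\kappa\epsilon^2/2$ about $-\lambda_k$, $k\ge3$, the term $a_1/(z+\lambda_1)$ is of order $\epsilon^{-2}$, and the rest of $\tilde C_K$ is bounded. Each such circle with $a_k\ne0$ therefore encloses one zero $z_k$, and there are no other zeros.

Near $-\lambda_k$ we have $\tilde C_K=a_k/(z+\lambda_k)+a_1/(z+\lambda_1)+O(1)$, with an analytic remainder. Hence

$$
z_k=-\lambda_k+O(\epsilon^2a_k),\qquad\operatorname*{Res}_{z_k}\tilde\Gamma_K=-\frac{a_k(\lambda_k-\lambda_1)^2}{a_1^2}\big(1+O(\epsilon^2)\big). \tag{30}
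$$

By (19) and (28), the residue for $k=3$ is $-10b^2\kappa^2\epsilon^8/m+O(\epsilon^{10})$. By (21), the other residues are $O(\epsilon^{12})$. This proves (6) for $\Gamma_K$.

It remains to compare $\Gamma$ with $\Gamma_K$ on $[0,\epsilon^{-N}]$. The difference $\mathcal E=C-C_K$ is $O(\epsilon^{K-N-1})$ by (14). Its third derivative is bounded, by stationarity. By interpolation, its first two derivatives are $O(\epsilon^{(K-N-1)/3})$. Subtracting the two equations of the form (2) gives

$$
\Gamma-\Gamma_K=\dot\varrho+\Gamma_K*\varrho,\qquad\varrho=-\dot{\mathcal E}-\Gamma*\mathcal E .
$$

Since $\Gamma_K$ is bounded,

$$\sup|\Gamma-\Gamma_K|\le{\rm const}\;\epsilon^{(K-N-1)/3-2N}\big(1+\sup|\Gamma-\Gamma_K|\big).$$

Taking $K\ge10N+1$ completes the proof of (6).

We can now describe the shape of the kernel for the Gaussian potential. The function $\Gamma_0$ is negative between the two times given by $t^2=(12\pm4\sqrt6)a^2$, and positive elsewhere [12]. By (6), the exact kernel has the same signs on compact subsets of these three intervals when $\epsilon$ is small. If $b\neq0$, then for any fixed $B$ and small $\epsilon$ we also have

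$$
\gamma(t)<0\qquad\text{for}\qquad\frac5\delta\ln\frac1\epsilon\le t\le\frac B{\epsilon^2}\ln\frac1\epsilon . \tag{31}
$$

To see this, take $N>8+3\kappa B$ in (6). The third term then dominates all the others throughout the interval. The exact kernel therefore changes sign at least three times, and its second negative region outlasts the momentum relaxation time $1/\kappa\epsilon^2$.

The physical origin of this region is that the thermal drag (26) is not linear in the velocity. Its cubic Hermite component is orthogonal to the velocity, so it is counted as part of the random force. That component relaxes at three times the rate of the momentum, long after the sound waves have left the particle.

Equation (6) also shows how far the approximation (3) can be trusted. The mean squared displacement is $6\epsilon^2\int_0^t(t-t')C(t')dt'$. Inserting it in (3) gives $\Gamma_0+\epsilon^2\Gamma_1+O(\epsilon^4)$ at fixed $t$, so (3) is exact to first order in $T$.

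At long times, however, (3) has the wrong sign. For the Gaussian potential it is a positive multiple of $12A^2-12At^2+t^4$, where $A=2a^2+\mathbb E|X(t)-X(0)|^2/6$ [12]. Since $A\le2a^2+\epsilon^2t^2/2$, it is positive for all $t\ge5a$ when $\epsilon\le0.1$, in contrast with (31).

The transport coefficients follow as well. Integration by parts gives $\int_0^\infty\Gamma_1dt=m\kappa$. For $(5/\delta)\ln(1/\epsilon)\le t\le\epsilon^{-N}$, eq. (6) and the expression for $C_K$ give

$$
\int_0^t\gamma\,dt'=m\kappa\,k_BT+O(T^2),\qquad\frac16\frac d{dt}\,\mathbb E|X(t)-X(0)|^2=\frac{1-e^{-\kappa\epsilon^2t}}{m\kappa}+O(T). \tag{32}
$$

The friction thus vanishes linearly in $T$, while the diffusion coefficient on these time scales tends to the finite value $1/m\kappa$.

These results concern low temperature and times up to an arbitrary power of $1/T$. They do not cover the limit $t\to\infty$ at fixed $T$, where the rare supersonic excursions discarded in (10) would have to be followed. The classical description requires $\hbar c/a\ll k_BT$, and the expansion requires $k_BT\ll Mc^2$. Both can hold when $Mca\gg\hbar$.
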